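# A short proof of Perrin's theorem on the Gorenstein locus of minuscule Schubert varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perrin determined the Gorenstein locus of every minuscule Schubert variety and deduced the Woo–Yong conjecture for these varieties. We give a short proof that is uniform in the Lie type. It writes down an equation for the canonical divisor on one affine chart, and shows that no equation exists at the points of the remaining Borel orbits. It uses no resolution of singularities, no canonical model and no prior description of the singular locus. The same argument determines the Cartier locus of every Weil divisor.

## 1. Introduction

We work over an algebraically closed field of any characteristic. Let $G$ be a simple, simply connected group with Borel subgroup $B=TU$ and Weyl group $W$. Let $P\supset B$ be the parabolic subgroup of a minuscule fundamental weight $\varpi$. As in [P2], we take $G$ simply laced. This loses nothing: $B_n/P_n\cong D_{n+1}/P_{n+1}$ and $C_n/P_1\cong A_{2n-1}/P_1$, with the same Schubert varieties.

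The Schubert varieties $X_\lambda\subset G/P$ are indexed by the ideals (lower sets) $\lambda$ of a finite poset $Q$. Each $x\in Q$ has a *colour* $\beta(x)$, which is a simple root; see §2. The coloured poset $\lambda$ is what Perrin calls the quiver of $X_\lambda$. Fix $\lambda$ and put $X=X_\lambda$. We use the terminology of [P2].

- A *peak* is a maximal element $q$ of $\lambda$. It gives a prime divisor $D_q=X_{\lambda\setminus\{q\}}$ of $X$.
- The *height* $h(x)$ is the largest number of elements in a chain with top $x$.
- For $i\in\lambda$, put $\lambda^i=\{z\in\lambda: z\ge i\}$ and $\lambda_i=\lambda\setminus\lambda^i$.
- An element $i\in\lambda$ is a *hole* if, among the elements $z>i$ of $\lambda$, none has colour $\beta(i)$ and exactly two have a colour adjacent to $\beta(i)$ in the Dynkin diagram. (Perrin's virtual holes play no role here.)
- A hole $i$ is *essential* if it is the only hole in $\lambda^i$.
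- A *non-Gorenstein hole* is an essential hole $i$ such that $X$ is not Gorenstein at the generic point of $X_{\lambda_i}$.

**Theorem A** (Perrin [P2, Theorem 0.3, Corollary 0.4 and §3]).

1. *For an ideal $\mu\subset\lambda$, the variety $X$ is Gorenstein at the generic point of $X_\mu$ if and only if $\mu$ contains all the non-Gorenstein holes of $\lambda$.*
2. *An essential hole is non-Gorenstein if and only if it lies below two peaks of different heights.*
3. *(Woo–Yong property.) $X$ is Gorenstein at a point if and only if it is Gorenstein at the generic point of every irreducible component of $\operatorname{Sing}X$ containing that point.*

### Previous work

Woo and Yong classified the Gorenstein Schubert varieties of type A by testing whether the canonical divisor is Cartier, and they conjectured property 3 [WY1, WY2].

Perrin's proof of Theorem A is the only one I know that covers all minuscule types. It has three ingredients:

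- the description by Brion and Polo [BP] of the singular locus and its generic singularities, translated to quivers by a type-by-type inspection;
- the construction of the relative canonical model of $X$ in [P1];
- an analysis of the images of Bott–Samelson strata in that model.

For Grassmannians there are two recent alternatives. Kimura [K] computes the trace of the canonical module of a Schubert cycle, and so its non-Gorenstein locus, using algebras with straightening law. Dou [D] proves property 3, and its analogue for every Weil divisor, for all complex Schubert varieties of type A, by an induction on slices and determinantal local models. In other types Dou's theorem concerns only torsion classes in local class groups, whereas the obstruction in Theorem A is never torsion (§5). Dou also shows that property 3 fails for some non-minuscule Schubert varieties of type D.

### What is new

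We prove the following stronger statement directly. Let
$$D=\sum_{q\text{ peak}}a(q)\,D_q,\qquad a(q)\in\mathbb Z,$$
and define an ideal
$$M=\{x\in\lambda:\ x\text{ lies below two peaks }q,q'\text{ with }a(q)\ne a(q')\}.$$
Write $\max M$ for its set of maximal elements.

**Theorem B.** *The set $\max M$ consists exactly of the essential holes that lie in $M$. The locus where $D$ is not Cartier is*
$$\bigcup_{i\in\max M}X_{\lambda_i},$$
*and each $X_{\lambda_i}$ in this union is an irreducible component of $\operatorname{Sing}X$.*

Theorem A is the case $D=K_X$. None of the three ingredients of Perrin's proof is needed. They are replaced by two elementary lemmas: a product formula for Plücker coordinates (Lemma 3) and a computation along a path of the Dynkin diagram (Lemma 4). Beyond the Bruhat decomposition and the standard description of $Q$, the only fact we quote about Schubert varieties is that they are normal and Cohen–Macaulay.

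## 2. Standard facts

### The poset

Normalize the $W$-invariant form so that $(\gamma,\gamma)=2$ for all roots $\gamma$. Adjacent simple roots then have product $-1$. That $\varpi$ is minuscule means that $|(w\varpi,\gamma)|\le1$ for all $w\in W$ and all roots $\gamma$.

Let $Q$ be the set of roots $x$ with $(\varpi,x)=1$, with the usual order on roots. The following facts go back to Proctor [Pr] and Stembridge [St]; see [BS, §2] for an exposition.

**(Q1)** Each ideal $\nu\subset Q$ is the inversion set $\{\gamma>0:w_\nu\gamma<0\}$ of a unique minimal coset representative $w_\nu\in W^P$, and every element of $W^P$ arises this way. Inclusion of ideals is the Bruhat order.

**(Q2)** If $\nu$ and $\nu\sqcup\{x\}$ are ideals, then $\beta(x):=w_\nu(x)$ is a simple root depending only on $x$, and $w_{\nu\cup\{x\}}=s_{\beta(x)}w_\nu$.

**(Q3)** With these colours, $Q$ is the heap of the longest element of $W^P$, that is, the quiver of $G/P$. In particular, incomparable elements have orthogonal colours, and if $y$ covers $x$ then their colours are adjacent.

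**(Q4)** The height $h(x)$ is the height $(\rho,x)$ of the root $x$, where $\rho$ is half the sum of the positive roots.

Put $\varpi_\nu=w_\nu\varpi$. In the situation of (Q2),
$$(\varpi_\nu,\beta(x))=1,\qquad \varpi_{\nu\cup\{x\}}=\varpi_\nu-\beta(x),\qquad(\varpi_{\nu\cup\{x\}},\beta(x))=-1.\tag{1}$$
Adding the elements of $\lambda^i$ to $\lambda_i$ one at a time gives
$$(\varpi_\lambda,\beta(i))=-1-\sum_{z\in\lambda,\ z>i}(\beta(z),\beta(i)).$$
Hence, for $i\in\lambda$,
$$i\text{ is a hole}\iff(\varpi_\lambda,\beta(i))=1\text{ and no }z>i\text{ in }\lambda\text{ has colour }\beta(i).\tag{2}$$

### The variety

Embed $G/P$ in $\mathbb P(V)$, where $V$ is the irreducible module of highest weight $\varpi$. It has a basis of vectors $v_\nu$ of weights $\varpi_\nu$, one for each ideal $\nu$. Let $p_\nu$ be the dual basis of Plücker coordinates, and let $e_\nu=[v_\nu]$. Then $X$ is the union of the orbits $Be_\nu$ with $\nu\subset\lambda$. For such $\nu$, the set
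$$\Omega_\nu=X\cap\{p_\nu\ne0\}$$
is a $T$-stable affine neighbourhood of $e_\nu$. We use the following facts. The first two come from the Bruhat decomposition.

**(G1)** The chart $\Omega_\lambda$ is the open cell $Ue_\lambda$, and its complement is $\bigcup_qD_q$. It is an affine space with coordinates $t_\gamma$ of weight $-\gamma$, where $\gamma$ runs over the positive roots with $w_\lambda^{-1}\gamma<0$. These roots satisfy $(\varpi_\lambda,\gamma)=-1$, and their sum is $\rho-w_\lambda\rho$.

**(G2)** If $\alpha$ is a simple root with $(\varpi_\lambda,\alpha)\le0$, then any representative of $s_\alpha$ in $G$ preserves $X$.

**(G3)** $X$ is normal and Cohen–Macaulay [BK, §§3.2, 3.4]. So it is Gorenstein exactly where its canonical divisor $K_X$ is Cartier.

For an upper set $A$ of $\lambda$, put
$$f_A=p_{\lambda\setminus A}/p_\lambda,\qquad\beta_A=\sum_{x\in A}\beta(x)=\varpi_{\lambda\setminus A}-\varpi_\lambda.$$
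Then $f_A$ is a nonzero polynomial on $\Omega_\lambda$, of weight $-\beta_A$. We write $\doteq$ for equality up to a nonzero constant factor.

**Lemma 1.** *If $\beta_A$ is a root, then $f_A$ is a linear form in the $t_\gamma$. Hence every unit $g$ on $\Omega_\lambda\cap\Omega_{\lambda\setminus A}$ satisfies $g\doteq f_A^m$ for some $m\in\mathbb Z$.*

*Proof.* By (G1), a monomial of weight $\chi$ has degree $(\varpi_\lambda,\chi)$. So $f_A$ is homogeneous of degree $-(\varpi_\lambda,\beta_A)\le1$. It is not constant, since its weight is nonzero. Thus $\Omega_\lambda\cap\Omega_{\lambda\setminus A}$ is the complement of the hyperplane $f_A=0$ in an affine space. ∎

The next two formulas are well known (Chevalley; Ramanathan [R]; see [P1, §4] for this form). We include a proof for completeness.

**Lemma 2.** *On $X$ we have $\operatorname{div}(p_\lambda)=\sum_qD_q$ and $K_X=-\sum_q(h(q)+1)D_q$.*

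*Proof.* The section $p_\lambda$ and the volume form $\theta=\bigwedge_\gamma dt_\gamma$ have no zeros or poles on $\Omega_\lambda$. Fix a peak $q$, and put $\nu=\lambda\setminus\{q\}$ and $\alpha=\beta(q)$. By (1) and (G2), a representative $s$ of $s_\alpha$ preserves $X$ and exchanges $p_\lambda$ and $p_\nu$ up to scalars. So, by Lemma 1, $\Omega_\nu=s\Omega_\lambda$ is an affine space on which $p_\lambda/p_\nu$ is a linear form. As $\Omega_\nu$ meets $D_q$, the section $p_\lambda$ vanishes to order one along $D_q$.

The form $s\theta$ has no zeros or poles on $\Omega_\nu$. By Lemma 1, $\theta\doteq(p_\nu/p_\lambda)^m\,s\theta$ for some $m$, so $\theta$ has order $-m$ along $D_q$. Now $\theta$ has weight $\chi=w_\lambda\rho-\rho$, the form $s\theta$ has weight $\chi-(\chi,\alpha)\alpha$, and $p_\nu/p_\lambda$ has weight $-\alpha$. Since $w_\lambda^{-1}\alpha=-q$ by (Q2), we get
$$m=-(\chi,\alpha)=(\rho,q)+(\rho,\alpha)=h(q)+1.\qquad∎$$

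If a peak $q$ lies in an upper set $A$, then $D_q$ contains the point $e_{\lambda\setminus A}$, where $p_{\lambda\setminus A}\ne0$. Therefore
$$\operatorname{ord}_{D_q}f_A=-1\quad\text{for every peak }q\in A.\tag{3}$$

## 3. The two main lemmas

The first lemma can be viewed as a special case of Seshadri's straightening relations [Se]. It also reflects the product decomposition of Richardson varieties with disconnected skew shape [BR, Bu]. We prove it directly.

**Lemma 3.** *If $A$ and $A'$ are disjoint upper sets of $\lambda$, then $f_{A\cup A'}\doteq f_Af_{A'}$.*

*Proof.* No element of $A$ is comparable to an element of $A'$. By (Q3), their sets of colours $I$ and $I'$ are orthogonal. So the semisimple subgroups $G_I$ and $G_{I'}$ with these simple roots commute.

Write a point of $\Omega_\lambda$ as $u''uu'e_\lambda$. Here $u\in U\cap G_I$, $u'\in U\cap G_{I'}$, and $u''$ is a product of elements of root subgroups $U_\gamma$, with $\gamma>0$ outside the span of $I\cup I'$. An element of $U_\gamma$ changes a weight vector only by terms whose weights are higher by positive multiples of $\gamma$. Comparing weights, we find that at this point
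$$f_A=p_{\lambda\setminus A}(uv_\lambda),\qquad f_{A'}=p_{\lambda\setminus A'}(u'v_\lambda),\qquad f_{A\cup A'}=f_{A'}\cdot p_{\lambda\setminus(A\cup A')}(uv_{\lambda\setminus A'}).$$

By (Q2), the element $w_{\lambda\setminus A'}w_\lambda^{-1}$ has a representative $n\in G_{I'}$. It sends $\varpi_\lambda$ to $\varpi_{\lambda\setminus A'}$ and fixes $\beta_A$, so it sends $\varpi_{\lambda\setminus A}$ to $\varpi_{\lambda\setminus(A\cup A')}$. Since $un=nu$, we have, as functions of $u$,
$$p_{\lambda\setminus(A\cup A')}(uv_{\lambda\setminus A'})\doteq p_{\lambda\setminus(A\cup A')}(nuv_\lambda)\doteq p_{\lambda\setminus A}(uv_\lambda)=f_A.\qquad∎$$

We now return to the divisor $D$ and the ideal $M$. No peak lies in $M$. For $z\in\lambda\setminus M$, all peaks $q\ge z$ have the same coefficient $a(q)$; call it $a(z)$. Comparable elements of $\lambda\setminus M$ then have the same value of $a$.

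**Lemma 4.** *Let $i\in\max M$. Then:*

- *(a) $\beta_{\lambda^i}$ is a root;*
- *(b) $(\varpi_\lambda,\beta(z))\le0$ for all $z>i$ in $\lambda$;*
- *(c) $i$ is an essential hole.*

*Proof.* All elements $z>i$ of $\lambda$ lie outside $M$. Since $i\in M$, it is covered by two elements $x,y\in\lambda$ with $a(x)\ne a(y)$. No element $z>i$ of $\lambda$ is comparable to both $x$ and $y$. By (Q3), it follows that no such $z$ has colour $\beta(i)$, and that $\beta(x),\beta(i),\beta(y)$ is a path in the Dynkin diagram.

Start from the ideal $\nu=\lambda_i\cup\{i,x,y\}$. Add the remaining elements of $\lambda$ one at a time, keeping $\nu$ an ideal. We claim that the following holds at every stage.

> The elements of $\nu\setminus\lambda_i$ have distinct colours, which form a path in the Dynkin diagram. The products of $\varpi_\nu$ with the successive nodes of this path are
> $$-1,\,0,\dots,0,\,1,\,0,\dots,0,\,-1,$$
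> with the $1$ at $\beta(i)$. Either string of zeros may be empty.

At the start the products are $-1,1,-1$, by (1).

Let $z$ be the next element added, and let $\alpha=\beta(z)$. We have $(\varpi_\nu,\alpha)=1$ and $\alpha\ne\beta(i)$, so $\alpha$ is not on the path. Since $z>i$, it covers an element of $\nu\setminus\lambda_i$. So $\alpha$ is adjacent to a node $\alpha'$ of the path, and $\alpha'$ is unique because the Dynkin diagram is a tree.

The sum of the simple roots along any path is a root. If $\alpha'$ were not an end of our path, then the root $\beta(i)+\dots+\alpha'+\alpha$, summed along the path from $\beta(i)$ to $\alpha$, would have product $2$ with $\varpi_\nu$. This is impossible because $\varpi$ is minuscule. So $\alpha'$ is an end, and $\alpha$ prolongs the path.

Replacing $\varpi_\nu$ by $\varpi_\nu-\alpha$ changes the product at $\alpha'$ from $-1$ to $0$, and the product at $\alpha$ from $1$ to $-1$. The other products along the path are unchanged. This proves the claim.

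For $\nu=\lambda$ the claim gives (a), (b) and $(\varpi_\lambda,\beta(i))=1$. Then (c) follows from (2). ∎

## 4. Proofs of the theorems

### Proof of Theorem B

By Lemma 4(c), every element of $\max M$ is an essential hole. Conversely, an essential hole $j\in M$ satisfies $j\le i$ for some $i\in\max M$. Since $i$ is a hole, $j=i$. This proves the first assertion.

Let $N$ be the locus where $D$ is not Cartier. It is closed and $B$-stable. So it is a union of Schubert varieties, and $X_\mu\subset N$ if and only if $e_\mu\in N$.

**Step 1: $D$ is principal on $\Omega_M$.**

Put $F=\lambda\setminus M$, and for $m\in\mathbb Z$ put $F_m=\{z\in F:a(z)=m\}$. Both $F_m$ and $F\setminus F_m$ are upper sets of $\lambda$, so Lemma 3 gives
$$f_{F_m}\,f_{F\setminus F_m}\doteq f_F=p_M/p_\lambda.$$
On $\Omega_M\cap\Omega_\lambda$ the two factors are regular and their product is a unit, so $f_{F_m}$ is a unit there.

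By (3), $f_{F_m}$ has order $-1$ along $D_q$ if $a(q)=m$. If $a(q)\ne m$, then $f_F$ and $f_{F\setminus F_m}$ both have order $-1$ along $D_q$, so $f_{F_m}$ has order $0$. Hence
$$D=\operatorname{div}\Big(\prod_m f_{F_m}^{-m}\Big)\quad\text{on }\Omega_M.$$
The product is finite because $f_\emptyset=1$.

**Step 2: if $i\in\max M$, then $e_{\lambda_i}\in N$.**

Put $\nu=\lambda_i$, and suppose that $D$ is Cartier at $e_\nu$. The sections of $\mathcal O_X(-D)$ over the affine set $\Omega_\nu$ are spanned by $T$-eigenfunctions. One of these, say $g$, generates the stalk at $e_\nu$. The support of $D-\operatorname{div}g$ is then closed, $T$-stable, and misses $e_\nu$.

The weights of $V$ all have the same length, so $\varpi_\nu$ is a vertex of their convex hull. Hence a one-parameter subgroup of $T$ contracts $\Omega_\nu$ to $e_\nu$. The support therefore misses all of $\Omega_\nu$; that is, $D=\operatorname{div}g$ on $\Omega_\nu$.

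In particular, $g$ is a unit on $\Omega_\lambda\cap\Omega_\nu$. By Lemmas 4(a) and 1, $g\doteq f_{\lambda^i}^m$ for some $m$. For every peak $q\ge i$, the divisor $D_q$ meets $\Omega_\nu$, so (3) gives $a(q)=-m$. This contradicts $i\in M$.

**Step 3: the locus $N$.**

Let $\mu\subset\lambda$ be an ideal. If $M\subset\mu$, then $e_M\in X_\mu$, so $X_\mu\not\subset N$ by Step 1. Otherwise $\mu$ omits some $i\in\max M$, and then $X_\mu\subset X_{\lambda_i}\subset N$ by Step 2. Thus $N=\bigcup_{i\in\max M}X_{\lambda_i}$, and
$$X_\mu\not\subset N\iff M\subset\mu\iff\max M\subset\mu.\tag{4}$$

**Step 4: if $i\in\max M$, then $X_{\lambda_i}$ is a component of $\operatorname{Sing}X$.**

We have $X_{\lambda_i}\subset N\subset\operatorname{Sing}X$, and the components of $\operatorname{Sing}X$ are Schubert varieties. So it suffices to show that $X$ is smooth at $e_\nu$ whenever $\lambda_i\subsetneq\nu\subset\lambda$. As in [BP], we use the stabilizer of $X$.

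Such an ideal $\nu$ contains $i$, so every $z\in\lambda\setminus\nu$ satisfies $z>i$. By Lemma 4(b) and (G2), the reflections $s_{\beta(z)}$ for these $z$ preserve $X$. By (Q2), a product of them carries the smooth point $e_\lambda$ to $e_\nu$. ∎

### Proof of Theorem A

By Lemma 2, we may apply Theorem B to $D=K_X$, with $a(q)=-h(q)-1$. By (G3), $N$ is the non-Gorenstein locus. The set $\max M$ consists of the essential holes that lie below two peaks of different heights.

An essential hole $j$ is the only hole outside $\lambda_j$. So (4), with $\mu=\lambda_j$, shows that $j$ is non-Gorenstein if and only if $j\in\max M$. This is statement 2, and (4) then becomes statement 1.

By Theorem B, every point of $N$ lies on a component of $\operatorname{Sing}X$ contained in $N$. Conversely, since $N$ is closed, it contains every component whose generic point it contains. This is statement 3. ∎

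## 5. An example and two consequences

**Example.** Take the Young diagram $\lambda=(3,2,1,1)$ in $\mathrm{Gr}(4,7)$, which is the example in the introduction of [P2]. Its peaks are the boxes $(1,3)$, $(2,2)$ and $(4,1)$, of heights $3$, $3$ and $4$. For $D=K_X$, the ideal $M$ consists of the boxes $(1,1)$ and $(2,1)$. Its only maximal element is $i=(2,1)$, and $\lambda_i$ is the first row. So the non-Gorenstein locus is $X_{(3)}$, in agreement with [P2].

**Arbitrary Weil divisors.** Since $\Omega_\lambda$ is an affine space, every Weil divisor on $X$ is linearly equivalent to some $\sum a(q)D_q$. By Theorem B, the non-Cartier locus of any Weil divisor on a minuscule Schubert variety is therefore a union of components of the singular locus. For complex Grassmannians this is a case of Dou's type A theorem [D].

**No torsion.** The ideal $M$ does not change when $D$ is multiplied by a nonzero integer. So a Weil divisor on $X$ that is $\mathbb Q$-Cartier at a point is Cartier there. In particular, the Gorenstein and $\mathbb Q$-Gorenstein loci of $X$ coincide.
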